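\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,esint,enumerate,hyperref}
\allowdisplaybreaks

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}

\swapnumbers \numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

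\begin{document}

\title[Commutators beyond Ahlfors regularity]{Schatten properties of commutators beyond Ahlfors regularity, with sharp kernel conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study commutators $[b,T]$ of pointwise multipliers with non-degenerate singular integrals on doubling metric measure spaces. The known Sobolev characterisations of the critical Schatten class $S^{d,\infty}$ require an Ahlfors $d$-regular measure with a Poincar\'e inequality. We prove a characterisation that needs no Ahlfors regular measure. It applies to every doubling measure on a space of lower dimension $d$ with a $(1,d)$-Poincar\'e inequality. It also applies to the Sierpi\'nski carpet and the Menger sponge, where the critical index is the conformal dimension.

On complete connected Ahlfors regular spaces, we determine which of the other hypotheses are needed. The characterisation by the Haj\l{}asz--Sobolev space holds if and only if the space supports the $(1,d)$-Poincar\'e inequality. It then holds for all kernels with a modulus of continuity $\omega$ if and only if $\int_0^1\omega(t)^2t^{d-3}\ud t<\infty$. We also find the exact kernel condition for the Besov characterisation of $S^p$. All positive results allow $A_2$ weights.
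\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Background and overview}

\section{Introduction and main results}

The decay of the singular values of a commutator $[b,T]=bT-Tb$ measures the smoothness of the function $b$. For the Riesz transforms and similar operators on $\R^d$, $d\geq2$, three classical results make this precise. If $p>d$, the Schatten class $S^p$ corresponds to a Besov space. If $p\leq d$, it corresponds to the constants \cite{JW:82,RS:NWO}. The weak class $S^{d,\infty}$ corresponds to the Sobolev space $\dot W^{1,d}$ \cite{CST,Frank,LMSZ}.

Hyt\"onen \cite[Theorem 1.1]{Hyt:Sp} extended all three results to spaces of homogeneous type $(X,\rho,\mu)$ and to $A_2$ weights. Write $V(x,r):=\mu(B(x,r))$ and $V(x,y):=V(x,\rho(x,y))$. The measure has \emph{lower dimension} $d$ if $V(x,R)\gtrsim(R/r)^dV(x,r)$ for $0<r\leq R<\infty$, and it is \emph{Ahlfors $d$-regular} if $V(x,r)\approx r^d$ for all $r>0$. The \emph{$(1,d)$-Poincar\'e inequality} says that, for Lipschitz functions $f$ and balls $B$ of radius $r$,
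\begin{equation*}
 m_f(B):=\fint_B\abs{f-\ave f_B}\ud\mu\lesssim r\Big(\fint_{\lambda B}(\operatorname{lip}f)^d\ud\mu\Big)^{\frac1d}.
\end{equation*}
Here $\operatorname{lip}f(x)$ and $\Lip f(x)$ denote the lower and upper limits, as $r\to0$, of $r^{-1}\sup_{B(x,r)}\abs{f-f(x)}$. The general theory currently stands as follows.
\begin{enumerate}[\rm(a)]
\item For kernels of H\"older exponent $\eta$, the Besov characterisation holds when $p>\max\{1,(\eta/\Delta+\frac12)^{-1}\}$, with $\Delta$ as in Theorem \ref{thm:main} below. For $p\geq2$, a logarithmic Dini condition is enough \cite{Hyt:Sp}. See \cite{WZ} for related Euclidean results.
\item The cut-off for $p\leq d$ holds under lower dimension $d>1$ and the $(1,d)$-Poincar\'e inequality \cite{Hyt:Sp,HK:W1p}.
\item If, in addition, the space is complete and Ahlfors $d$-regular and $\eta>(1-\frac d2)_+$, then $S^{d,\infty}$ corresponds to the Haj\l{}asz--Sobolev space $\dot M^{1,d}$ \cite{Hyt:Sp,HK:W1p}.
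\item The geometric hypotheses in (b) and (c) may be placed on a second measure that is $A_\infty$-equivalent to $\mu$ \cite{Hyt:Osc}, which covers the Bessel setting of \cite{FLSZ}. In this framework, \cite{Hyt:As} proves rough spectral asymptotics. It also removes kernel regularity when $\mu$ itself is Ahlfors regular and $d>2$. Matrix weights are treated in \cite{HQ}.
\end{enumerate}
Every one of these critical-index results needs an Ahlfors regular measure with a Poincar\'e inequality. We dispense with such a measure. We also decide whether the Poincar\'e inequality and the kernel conditions in (a) and (c) are necessary.

Our Sobolev space is defined by energies of Korevaar--Schoen type, normalised in the same way as the Besov norm of \cite{Hyt:Sp}:
\begin{align*}
 \Norm b{\dot B^p(\mu)}^p&:=\iint_{X\times X}\frac{\abs{b(x)-b(y)}^p}{V(x,y)^2}\ud\mu(y)\ud\mu(x),\\
 E_r(b;U)&:=\int_U\int_{B(x,r)}\frac{\abs{b(x)-b(y)}^d}{V(x,r)^2}\ud\mu(y)\ud\mu(x),\qquad
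 \Norm b{\dot W^d(\mu)}^d:=\sup_{r>0}E_r(b;X).
\end{align*}
Kernel regularity is measured by
\begin{equation*}
 I_\omega(p,u):=\int_0^1\Big(\omega(t)\,t^{\Delta(\frac12-\frac1p)}\Big)^u\frac{\ud t}t,
\end{equation*}
which is finite for every bounded $\omega$ when $p>2$.

\begin{theorem}\label{thm:main}
Let $(X,\rho,\mu)$ be a doubling metric measure space. Let $T$ be bounded on $L^2(\mu)$, with $Tf(x)=\int K(x,y)f(y)\ud\mu(y)$ outside the support of $f$. Assume the following.
\begin{enumerate}[\rm(i)]
\item\label{it:sep} A ball of radius $R$ contains at most $C(R/r)^\Delta$ mutually $r$-separated points, for all $0<r\leq R$.
\item\label{it:CZ} We have $\abs{K(x,y)}\lesssim V(x,y)^{-1}$ and, for $\rho(x,x')\leq\frac12\rho(x,y)$,
\begin{equation*}
 \abs{K(x,y)-K(x',y)}+\abs{K(y,x)-K(y,x')}\lesssim\omega\Big(\frac{\rho(x,x')}{\rho(x,y)}\Big)\frac1{V(x,y)},
\end{equation*}
where $\omega$ is bounded and non-decreasing, and $\omega(0+)=0$.
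\item\label{it:nd} For all $x\in X$ and $r>0$, there is $y\in X$ such that $\rho(x,y)\approx r$ and $\abs{K(x,y)}+\abs{K(y,x)}\gtrsim V(x,y)^{-1}$.
\end{enumerate}
For conclusion \eqref{it:cut} assume also \eqref{it:KS}, and for conclusion \eqref{it:crit} assume \eqref{it:KS} and \eqref{it:ann}.
\begin{enumerate}[\rm(i)]\setcounter{enumi}{3}
\item\label{it:KS} For some $d>1$ and $\lambda\geq1$, all balls $B$ and all $f\in L^1_{\loc}(\mu)$ satisfy
\begin{equation*}
 m_f(B)^d\lesssim\liminf_{r\to0}E_r(f;\lambda B).
\end{equation*}
\item\label{it:ann} $X$ is connected and, for some $L\geq2$, any two points of an annulus $B(z,2r)\setminus B(z,r)$ lie in a connected subset of $B(z,Lr)\setminus B(z,r/L)$.
\end{enumerate}
Let $b\in L^1_{\loc}(\mu)$ and $w\in A_2$. Then the following hold for the Schatten classes over $L^2(w)$.
\begin{enumerate}[\rm(1)]
\item\label{it:Bes} We have $\Norm{[b,T]}{S^p}\lesssim\Norm b{\dot B^p(\mu)}$ for all $p\in[2,\infty)$, and for all $p\in(0,2)$ with $I_\omega(p,p)<\infty$. The reverse estimate holds for all $p\in(1,\infty)$.
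\item\label{it:cut} If $q<\infty$, then $[b,T]\in S^{d,q}$ if and only if $b$ is constant. In particular, the same is true of $S^p$ with $p\leq d$.
\item\label{it:crit} If $I_\omega(d,d)<\infty$, then
\begin{equation*}
 \Norm{[b,T]}{S^{d,\infty}}\approx\Norm b{\dot W^d(\mu)}\approx\liminf_{r\to0}E_r(b;X)^{\frac1d}.
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{remark}
The reverse estimate in \eqref{it:Bes} is quoted from \cite{Hyt:Sp}. It can fail for $p\leq1$: the commutator of the Hilbert transform with $(x+i)^{-1}\notin\dot B^p(\R)$ has rank one.

Conclusion \eqref{it:Bes} also holds for quasi-metrics. Indeed, some power $\rho^\alpha$ is comparable to a metric \cite{MaS}. Passing to it replaces $\Delta$ and $\omega(t)$ by $\Delta/\alpha$ and $\omega(Ct^{1/\alpha})$, which does not affect the finiteness of $I_\omega$.
\end{remark}

The next result supplies spaces with properties \eqref{it:KS} and \eqref{it:ann}. For a doubling measure $\nu$, let $\Norm f{\dot M^d(\nu)}$ be the infimum of $\Norm h{L^d(\nu)}$ over all $h\geq0$ such that
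\begin{equation}\label{eq:Haj}
 \abs{f(x)-f(y)}\leq\nu\big(B(x,\rho(x,y))\big)^{\frac1d}\big(h(x)+h(y)\big)\qquad\text{for $\nu$-a.e. }x,y.
\end{equation}
If $\nu$ is Ahlfors $d$-regular, the first factor is comparable to $\rho(x,y)$, and $\dot M^d(\nu)$ is the usual space $\dot M^{1,d}(\nu)$. We write $f^*(x):=\lim_{r\to0}\fint_{B(x,r)}f\ud\nu$ wherever the limit exists.

\begin{theorem}\label{thm:spaces}
In each of the following cases, \eqref{it:KS} and \eqref{it:ann} hold for every doubling measure $\mu$ on $X$.
\begin{enumerate}[\rm(a)]
\item\label{it:PI} $X$ is complete and carries a doubling measure $\nu$ of lower dimension $d>1$ that supports the $(1,d)$-Poincar\'e inequality. In this case $f\mapsto f^*$ is an isomorphism of $\dot M^d(\nu)$ onto $\dot W^d(\mu)$.
\item\label{it:carpet} $X=\bigcup_{n\geq0}3^nZ$, where $Z$ is the standard Sierpi\'nski carpet or Menger sponge, and $d$ is the Ahlfors regular conformal dimension of $Z$.
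\end{enumerate}
\end{theorem}

Taking $\nu=\mu$ removes Ahlfors regularity from \cite[Theorem 1.1(3)]{Hyt:Sp}. More generally, we obtain:

\begin{corollary}\label{cor:PI}
Assume \eqref{it:sep}--\eqref{it:nd}, and let $X$ and $\nu$ be as in Theorem \ref{thm:spaces}\eqref{it:PI}, where $\nu$ has the same null sets as $\mu$. Suppose that $I_\omega(d,d)<\infty$; for instance, $\omega(t)=t^\eta$ with $\eta>\Delta(\frac1d-\frac12)_+$. Then, for all $w\in A_2$,
\begin{equation*}
 \Norm{[b,T]}{S^{d,\infty}(L^2(w))}\approx\Norm b{\dot M^d(\nu)}.
\end{equation*}
\end{corollary}

Completeness is only a convenience here, since the Poincar\'e inequality and all the function spaces involved pass to the completion.

The next two theorems show that the remaining hypotheses are the right ones.

\begin{theorem}\label{thm:sharp}
Let $X$ be Ahlfors $d$-regular and $\Delta=d$. Let $\omega>0$ be as in \eqref{it:CZ}, with $\omega(t)/t$ non-increasing. Let $T$ range over all $L^2(\mu)$-bounded operators that satisfy \eqref{it:CZ} and \eqref{it:nd}.
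\begin{enumerate}[\rm(1)]
\item Let $d<p<2$. Then $[b,T]\in S^p$ for all $T$ and all $b\in\dot B^p(\mu)$ if and only if $I_\omega(p,p)<\infty$.
\item Let $d>1$, and let $X$ be complete and support the $(1,d)$-Poincar\'e inequality. Then $[b,T]\in S^{d,\infty}$ for all $T$ and all $b\in\dot M^{1,d}(\mu)$ if and only if
\begin{equation}\label{eq:sqDini}
 I_\omega(d,2)=\int_0^1\omega(t)^2\,t^{d-3}\ud t<\infty.
\end{equation}
In this case $\Norm{[b,T]}{S^{d,\infty}(L^2(w))}\approx\Norm b{\dot M^{1,d}(\mu)}$ for all $w\in A_2$.
\end{enumerate}
\end{theorem}

In particular, the strict inequalities $p>(\eta/\Delta+\frac12)^{-1}$ and $\eta>1-\frac d2$ of \cite{Hyt:Sp} cannot be relaxed to equalities. In the plane, the exact condition for $\dot W^{1,2}$ to correspond to $S^{2,\infty}$ is the square Dini condition.

\begin{theorem}\label{thm:nec}
Let $X$ be complete, connected and Ahlfors $d$-regular, with $d=\Delta>1$. Let $T$ be an $L^2(\mu)$-bounded operator that satisfies \eqref{it:CZ} and \eqref{it:nd} with $I_\omega(d,d)<\infty$. The following are equivalent:
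\begin{enumerate}[\rm(a)]
\item $X$ supports the $(1,d)$-Poincar\'e inequality;
\item $\Norm{[b,T]}{S^{d,\infty}(L^2(\mu))}\approx\Norm b{\dot M^{1,d}(\mu)}$ for all $b\in L^1_{\loc}(\mu)$;
\item conclusion \eqref{it:crit} of Theorem \ref{thm:main} holds on $L^2(\mu)$.
\end{enumerate}
\end{theorem}

Operators with \eqref{it:CZ} and \eqref{it:nd} exist on all the spaces above, by Lemma \ref{lem:exist}. We prove optimality only on Ahlfors regular spaces, and we do not extend the spectral asymptotics of \cite{Hyt:As} to our setting.

\begin{example}
Let $\mu$ be any doubling measure on $\R^n$, $n\geq2$, and let $T$ have a non-degenerate H\"older regular kernel. Then $[b,T]\in S^{n,\infty}(L^2(\mu))$ if and only if $b$ agrees $\mu$-a.e.\ with the precise representative of a function in $\dot W^{1,n}(\R^n)$. For $A_\infty$ weights this is in \cite{Hyt:Osc}; here $\mu$ may be singular.
\end{example}

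\begin{example}
For an integer $k\geq2$, give $\R^2\times\R$ the Lebesgue measure and the Carnot--Carath\'eodory metric of the vector fields $\partial_{x_1}+\abs x^{2k-2}x_2\partial_t$ and $\partial_{x_2}-\abs x^{2k-2}x_1\partial_t$. This is the natural geometry of the model boundary $\partial\Omega_k$ discussed in \cite[Section 1]{Hyt:Sp}. The local results of \cite{Jerison,NSW} (see also \cite[Section 11]{HaK}) become global under the dilations $(x,t)\mapsto(sx,s^{2k}t)$. They give the $(1,2)$-Poincar\'e inequality and $V((x,t),r)\approx r^4(\abs x+r)^{2k-2}$. Thus Corollary \ref{cor:PI} applies with $d=4$ and $\nu=\mu$. The critical space contains every Lipschitz function with compact support in $\{x\neq0\}$.

A maximal $r$-separated subset of the unit ball has about $r^{-4}\int_{\abs x<1}(\abs x+r)^{2-2k}\ud x$ points, which is not $O(r^{-4})$. Hence there is no Ahlfors $4$-regular measure, and the critical-index theorems of \cite{Hyt:Sp,Hyt:Osc,Hyt:As} do not apply.
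\end{example}

\begin{example}
On the carpet, the critical index is the conformal dimension rather than the Hausdorff dimension. For the Hausdorff measure, $E_r$ is the energy by which Murugan and Shimizu \cite{MuS} describe their Sobolev space at the conformal exponent. Theorem \ref{thm:main} thus characterises the homogeneous version of that space by commutators.
\end{example}

As in \cite{Hyt:Sp,RS:NWO}, we pass through the oscillation norms
\begin{equation*}
 \Norm b{\Osc^{p,q}}:=\Norm{\{m_b(B_Q)\}_{Q\in\DD}}{\ell^{p,q}},
\end{equation*}
where $B_Q$ is a ball around the dyadic cube $Q$; see Section \ref{sec:cubes}. From \cite[Section 9 and Proposition 11.5]{Hyt:Sp} we quote that, under \eqref{it:CZ} and \eqref{it:nd},
\begin{align}
 \Norm b{\Osc^{p,q}}&\lesssim\Norm{[b,T]}{S^{p,q}(L^2(w))},&&1<p<\infty,\ 1\leq q\leq\infty,\ w\in A_2,\label{eq:lower}\\
 \Norm b{\Osc^{p,p}}&\approx\Norm b{\dot B^p(\mu)},&&0<p<\infty.\label{eq:Besov}
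\end{align}
Theorem \ref{thm:main} follows at once from these two estimates and the next two propositions.

\begin{proposition}\label{prop:upper}
Assume \eqref{it:sep}--\eqref{it:nd}. Let $w\in A_2$, $0<p<\infty$ and $0<q\leq\infty$. If $I_\omega(p,\min\{p,q\})<\infty$ or $p=q=2$, then $\Norm{[b,T]}{S^{p,q}(L^2(w))}\lesssim\Norm b{\Osc^{p,q}}$.
\end{proposition}

\begin{proposition}\label{prop:OscW}
Let $X$ be as in Section \ref{sec:cubes}. Under \eqref{it:KS}, the spaces $\Osc^{d,q}$ with $q<\infty$ contain only constants. Under \eqref{it:KS} and \eqref{it:ann},
\begin{equation*}
 \Norm b{\Osc^{d,\infty}}\approx\Norm b{\dot W^d(\mu)}\approx\liminf_{r\to0}E_r(b;X)^{\frac1d}.
\end{equation*}
\end{proposition}

\section{An overview of methods and organisation of the paper}

Part \ref{part:op} concerns operators and does not use the dyadic representation theorem. For the relevant $b$, the commutator is an absolutely convergent integral operator, and we cut its kernel into Whitney pieces. Pieces on which $b$ oscillates little are handled by the nearly weakly orthogonal sequences of Rochberg and Semmes \cite{RS:NWO}. Each other piece is split into a part of finite rank and a Hilbert--Schmidt part, in the spirit of Birman and Solomyak \cite{BiS}, at a depth that depends on the oscillation. This proves Proposition \ref{prop:upper} in Section \ref{sec:upper}. Section \ref{sec:sharp} gives the matching examples.

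Part \ref{part:fn} concerns function spaces. The closest precedents of Proposition \ref{prop:OscW} are due to Bonk and Saksman \cite{BS} and to Hyt\"onen and Korte \cite{HK:W1p}. They bound the oscillations by a maximal function of a gradient, which is not available under \eqref{it:KS} and \eqref{it:ann}. Its replacement is Lemma \ref{lem:pack}: in a space with connected annuli, an oscillation must either branch or grow as one passes to smaller scales. The count of branchings is reminiscent of the weak $\ell^1$ estimate for the Haar coefficients of $BV$ functions in \cite{CDPX}. For the opposite inequality we average over scales, as in \cite{BS,CST}.

Sections \ref{sec:PI} and \ref{sec:carpet} prove Theorem \ref{thm:spaces}. The idea that a Sobolev space at the conformal exponent does not depend on the measure is present in \cite{AE,BS,MuS}, and the chaining of curves follows Heinonen and Koskela \cite{HeK}. Section \ref{sec:nec} proves Theorem \ref{thm:nec} by a gliding hump argument.

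\section{Dyadic cubes and oscillations}\label{sec:cubes}

Throughout, $X$ is a doubling metric measure space with \eqref{it:sep} in which all annuli $B(x,Cr)\setminus B(x,r)$ are non-empty, for some fixed $C$. The latter follows from \eqref{it:nd}, and also from the hypotheses of each of Theorems \ref{thm:spaces}, \ref{thm:sharp} and \ref{thm:nec}. Every doubling measure on $X$ then has some lower dimension $\eps>0$, and in particular has no atoms.

We fix nested partitions $\DD_k$, $k\in\Z$, of $X$ as in \cite{HKa}. A cube $Q\in\DD_k$ has side $\ell(Q)=\delta^k$ and satisfies $B(z_Q,c_0\ell(Q))\subseteq Q\subseteq B(z_Q,C_0\ell(Q))$. Here $C_0\geq1$, and $\delta\leq\frac12$ is so small that no cube belongs to two generations. We write $Q^{(1)}$ for the parent of $Q$ and $\ch^j(Q)$ for the family of its descendants in $\DD_{k+j}$. Put
\begin{equation*}
 \hat B_Q:=B(z_Q,5C_0\ell(Q)),\qquad B_Q:=B(z_Q,6C_0\delta^{-1}\ell(Q)).
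\end{equation*}
Then $\hat B_Q\subseteq\hat B_{Q^{(1)}}\subseteq B_Q\subseteq B_{Q^{(1)}}$. Further enlarging $B_Q$ gives equivalent oscillation norms, as one sees by passing to ancestors.

Let $m_{b,s}(B):=(\fint_B\abs{b-\ave b_B}^s\ud\mu)^{1/s}$. By \cite[Proposition 11.3]{Hyt:Sp} and \cite[Section 3]{Hyt:Osc},
\begin{equation}\label{eq:JN}
 \Norm{\{m_{b,s}(B_Q)\}_{Q\in\DD}}{\ell^{p,q}}\approx\Norm b{\Osc^{p,q}}
\end{equation}
for $1\leq s<\infty$, $0<p<\infty$ and $0<q\leq\infty$. We need a variant for single generations.

\begin{lemma}\label{lem:level}
For $d\geq1$, we have $\Norm b{\dot W^d(\mu)}^d\lesssim\sup_k\sum_{Q\in\DD_k}m_b(B_Q)^d$.
\end{lemma}

\begin{proof}
By doubling,
\begin{equation}\label{eq:EQ}
 E_r(b;Q)\lesssim m_{b,d}(B_Q)^d\qquad\text{if }\delta\ell(Q)<r\leq\ell(Q).
\end{equation}
Let $Q\in\DD_k$ and $x\in B_Q$, and let $P_i(x)\in\DD_i$ contain $x$. Since $B_Q\subseteq B_{P_{k-2}(x)}$, telescoping gives $\abs{b(x)-\ave b_{B_Q}}\lesssim\sum_{j\geq-2}m_b(B_{P_{k+j}(x)})$ at Lebesgue points. As $\mu(P_{k+j}(x))\lesssim\delta^{j\eps}\mu(Q)$, it follows that
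\begin{equation*}
 m_{b,d}(B_Q)\lesssim\sum_{j\geq-2}\delta^{j\eps/d}\Big(\sum_{P\in\DD_{k+j},\,P\cap B_Q\neq\varnothing}m_b(B_P)^d\Big)^{\frac1d}.
\end{equation*}
Now take the $\ell^d(\DD_k)$ norm. Each $P$ occurs for boundedly many $Q\in\DD_k$.
\end{proof}

The next lemma lets us change the measure. A superscript indicates the measure used in an average.

\begin{lemma}\label{lem:transfer}
Let $\mu,\nu$ be doubling measures, $\Gamma$ a Borel measure, and $d,\Lambda\geq1$. For every ball $B$ of radius $R$,
\begin{equation}\label{eq:aver}
 \fint_B\sum_{j\geq0}\Gamma(B(x,2^{-j}\Lambda R))^{\frac1d}\ud\mu(x)\lesssim\Gamma(2\Lambda B)^{\frac1d}.
\end{equation}
Suppose that $\Gamma$ is finite and $m_f^\nu(B)^d\leq\Gamma(\Lambda B)$ for all balls. Then $f^*$ exists $\mu$-a.e.,
\begin{equation}\label{eq:transfer}
 \fint_B\abs{f^*-\ave f_B^\nu}\ud\mu\lesssim\Gamma(4\Lambda B)^{\frac1d},
\end{equation}
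and $f(x)=\lim_{r\to0}\ave{f^*}^\mu_{B(x,r)}$ for $\nu$-a.e.\ $x$.
\end{lemma}

\begin{proof}
By Fubini's theorem,
\begin{equation*}
 \fint_B\Gamma(B(x,2^{-j}\Lambda R))\ud\mu(x)\leq\int_{2\Lambda B}\frac{V(y,2^{-j}\Lambda R)}{\mu(B)}\ud\Gamma(y)\lesssim2^{-j\eps}\Gamma(2\Lambda B),
\end{equation*}
and Jensen's inequality gives \eqref{eq:aver}. If $x\in B$ and $\sum_{j\geq0}m_f^\nu(B(x,2^{1-j}R))$ is finite, then $f^*(x)$ exists and $\abs{f^*(x)-\ave f_B^\nu}$ is dominated by this sum. So \eqref{eq:aver} implies \eqref{eq:transfer}. By \eqref{eq:transfer}, $\ave{f^*}^\mu_{B(x,r)}-\ave f^\nu_{B(x,r)}\to0$ unless $x$ is one of the countably many atoms of $\Gamma$. This gives the last claim.
\end{proof}

Finally, if $\mu$ is Ahlfors $d$-regular and $H\geq0$, then
\begin{equation}\label{eq:count}
 \#\Big\{P\in\DD:\ell(P)\inf_PH>t\Big\}\leq\int_X\sum_{P\ni x,\ \ell(P)H(x)>t}\frac{\ud\mu(x)}{\mu(P)}\lesssim t^{-d}\Norm Hd^d.
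\end{equation}

\part{Commutator bounds via finite rank approximation}\label{part:op}

\section{The upper bound for the commutators}\label{sec:upper}

We understand $[b,T]$ as the form $\pair{Tf}{bg}-\pair{T(bf)}g$, where $f,g,bf,bg$ are bounded and have bounded support. Let $\mathcal N(t;A)$ be the number of singular values of $A$ that exceed $t$. Recall that $\mathcal N(t+t';A+A')\leq\mathcal N(t;A)+\mathcal N(t';A')$.

We use the Rochberg--Semmes estimate in the form given in \cite[Section 7]{Hyt:Sp}. If $e_Q,h_Q$ are supported in $B_Q$ and $\Norm{e_Q}u+\Norm{h_Q}u\lesssim\mu(Q)^{\frac1u-\frac12}$ for some $u>2$, then
\begin{equation}\label{eq:NWO}
 \Big\|\sum_Qc_Q\,e_Q\otimes h_Q\Big\|_{S^r(L^2(\mu))}\lesssim\Norm c{\ell^r},\qquad0<r<\infty.
\end{equation}

\begin{lemma}\label{lem:key}
Let $T$ satisfy \eqref{it:CZ}, and let $w\in A_2$. There is $s\in(2,\infty)$ with the following property. Put $o_Q:=m_{b,s}(B_Q)$, and suppose that $o\in\ell^r$ for an even integer $r$. Let $t>0$, and choose any integer $j(Q)\geq0$ for each $Q$ with $o_Q>t$. Then, on $L^2(w)$,
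\begin{equation}\label{eq:key}
 \mathcal N(2t;[b,T])\lesssim\sum_{o_Q\leq t}\frac{o_Q^r}{t^r}+\#\bigcup_{o_Q>t}\ch^{j(Q)}(Q)+\sum_{o_Q>t}\frac{o_Q^2}{t^2}\,\omega(\delta^{j(Q)})^2.
\end{equation}
Moreover, $\Norm{[b,T]}{S^2(L^2(w))}\lesssim\Norm o{\ell^2}$.
\end{lemma}

\begin{proof}
Let $W_Q:=\hat B_{Q^{(1)}}\setminus\hat B_Q$. The sets $Q\times W_Q$ partition the complement of the diagonal. On $Q\times W_Q$ we have $\rho(x,y)\geq4C_0\ell(Q)$ and $V(x,y)\approx\mu(Q)$.

Both $w$ and $\sigma:=w^{-1}$ satisfy a reverse H\"older inequality with some exponent $v>1$ \cite{ST}. Fix $u\in(2,2v)$ and define $s$ by $\frac1u=\frac1s+\frac1{2v}$. For $o_Q\neq0$, let
\begin{equation*}
 e_Q:=\frac{1_{B_Q}}{\mu(Q)^{1/2}}\Big(1+\frac{\abs{b-\ave b_{B_Q}}}{o_Q}\Big)\Big(\frac w{\ave w_{B_Q}}\Big)^{\frac12},
\end{equation*}
and define $h_Q$ in the same way with $\sigma$ in place of $w$. Cubes with $o_Q=0$ contribute nothing. By H\"older's inequality, these functions are admissible in \eqref{eq:NWO}, and their $L^2$ norms are bounded. Since $\ave w_{B_Q}\ave\sigma_{B_Q}\lesssim1$,
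\begin{equation}\label{eq:dom}
 w(x)^{\frac12}\frac{\abs{b(x)-b(y)}}{V(x,y)}\sigma(y)^{\frac12}\lesssim o_Q\,e_Q(x)h_Q(y)\qquad\text{on }Q\times W_Q.
\end{equation}
In particular, $\abs{b(x)-b(y)}\abs{K(x,y)}$ is the kernel of a bounded operator on $L^2(w)$.

We check that $[b,T]$ is the integral operator with kernel $(b(x)-b(y))K(x,y)$. Write
\begin{equation*}
 \pair{[b,T]f}g=\sum_{Q\in\DD_k}\pair{[b,T](1_{X\setminus\hat B_Q}f)}{1_Qg}+\sum_{Q\in\DD_k}\pair{[b,T](1_{\hat B_Q}f)}{1_Qg}.
\end{equation*}
As $k\to\infty$, the first sum tends to the required double integral, by dominated convergence. In the second sum, replace $b$ by $b-\ave b_{B_Q}$ and use the boundedness of $T$. Each term is then $O(\mu(Q)o_Q)$. Only cubes that meet the support of $g$ occur, and $\sup_{Q\in\DD_k}o_Q\to0$, so this sum tends to zero.

Hence $[b,T]$ on $L^2(w)$ is unitarily equivalent to the operator on $L^2(\mu)$ with kernel $w(x)^{1/2}(b(x)-b(y))K(x,y)\sigma(y)^{1/2}$. The $S^2$ bound follows from \eqref{eq:dom} and the disjointness of the sets $Q\times W_Q$. For \eqref{eq:key}, we split this operator as $A_0+A_1+A_2$.

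Let $A_0$ be the part of the kernel on those $Q\times W_Q$ with $o_Q\leq t$. Since $r$ is even, the $S^r$ norm of an integral operator is at most that of any operator whose kernel dominates it in absolute value \cite[Theorem 2.13]{Simon}. By \eqref{eq:NWO} and \eqref{eq:dom}, $\mathcal N(t;A_0)\leq t^{-r}\Norm{A_0}{S^r}^r$ is bounded by the first term of \eqref{eq:key}.

Let $A_1$ be the rest of the kernel, with $K(x,y)$ replaced by $K(z_P,y)$ whenever $x\in P\in\ch^{j(Q)}(Q)$ and $y\in W_Q$. Its range lies in the span of the functions $w^{1/2}1_P$ and $w^{1/2}b1_P$. So its rank is at most twice the second term of \eqref{eq:key}.

By \eqref{it:CZ} and \eqref{eq:dom}, the kernel of the remainder $A_2$ is dominated on $Q\times W_Q$ by $\omega(\delta^{j(Q)})o_Qe_Q(x)h_Q(y)$. Thus $\mathcal N(t;A_2)\leq t^{-2}\Norm{A_2}{S^2}^2$ is bounded by the third term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
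By \eqref{eq:JN}, $\Norm o{\ell^{p,q}}\approx\Norm b{\Osc^{p,q}}$, so the case $p=q=2$ is already proved. Otherwise fix an even $r>p$, and put
\begin{equation*}
 N(t):=\#\{Q:o_Q>t\},\qquad \gamma_j:=\omega(\delta^j)\delta^{j\Delta/2}.
\end{equation*}
Let $j(Q)$ be the least $j\geq0$ with $o_Q\gamma_j\leq t$. Since $\#\ch^j(Q)\lesssim\delta^{-j\Delta}$, the cube $Q$ contributes $O(\delta^{-j(Q)\Delta})$ to the last two terms of \eqref{eq:key}. If $j(Q)=j+1\geq1$, then $o_Q>t/\gamma_j$. With $G(t):=t^pN(t)$, we obtain
\begin{equation*}
 t^p\mathcal N(2t;[b,T])\lesssim\sum_{j\geq0}2^{-j(r-p)}G(2^{-j}t)+\sum_{j\geq0}\delta^{-j\Delta}\gamma_j^p\,G(t/\gamma_j).
\end{equation*}
Take the $L^{q/p}(\ud t/t)$ quasi-norm, which is dilation invariant. On the left we get a multiple of $\Norm{[b,T]}{S^{p,q}}^p$, and the quasi-norm of $G$ is comparable to $\Norm o{\ell^{p,q}}^p$. It therefore suffices that the sequence
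\begin{equation*}
 \delta^{-j\Delta}\gamma_j^p=\big(\omega(\delta^j)\delta^{j\Delta(\frac12-\frac1p)}\big)^p
\end{equation*}
belongs to $\ell^{\min\{1,q/p\}}$. As $\omega$ is monotone, this is the hypothesis.
\end{proof}

This proof counted the union in \eqref{eq:key} with multiplicity. For Sobolev functions one can do better.

\begin{proposition}\label{prop:square}
Let $X$ be Ahlfors $d$-regular, $d>1$. Assume \eqref{it:CZ} and \eqref{eq:sqDini}. Then $\Norm{[b,T]}{S^{d,\infty}(L^2(w))}\lesssim\Norm b{\dot M^{1,d}(\mu)}$ for all $w\in A_2$.
\end{proposition}

\begin{proof}
Let $h$ be a Haj\l{}asz gradient of $b$. By the Sobolev--Poincar\'e inequality \cite[Theorem 5.1]{HaK}, $o_Q\lesssim\ell(Q)(\fint_{5B_Q}h^a\ud\mu)^{1/a}$ if $a<d$ is close enough to $d$. Hence $o_Q\leq\ell(Q)\inf_QH$, where $H:=C(Mh^a)^{1/a}$, $M$ is the uncentred maximal operator, and $\Norm Hd\lesssim\Norm hd$. By \eqref{eq:count}, $N(t)\lesssim t^{-d}\Norm hd^d$. The first term of \eqref{eq:key} has the same bound if $r>d$.

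Let $j(Q)$ be the largest $j$ with $\delta^jo_Q>t$. Each $P\in\ch^{j(Q)}(Q)$ satisfies $\ell(P)\inf_PH>t$, so \eqref{eq:count} also bounds the second term. The third term is dominated by
\begin{equation*}
 \sum_{j\geq0}\delta^{-2j}\omega(\delta^j)^2N(t\delta^{-j})\lesssim t^{-d}\Norm hd^d\sum_{j\geq0}\omega(\delta^j)^2\delta^{j(d-2)}.\qedhere
\end{equation*}
\end{proof}

\section{Sharpness of the kernel conditions}\label{sec:sharp}

\begin{lemma}\label{lem:exist}
Every space as in Section \ref{sec:cubes} carries an $L^2(\mu)$-bounded operator $T_0$ that satisfies \eqref{it:CZ} with $\omega(t)=t$, and \eqref{it:nd}.
\end{lemma}

\begin{proof}
Since annuli are non-empty, differences of bump functions provide uniformly bounded $C/\ell(Q)$-Lipschitz functions $\phi_Q,\psi_Q$ of mean zero with the following properties. The function $\phi_Q$ is supported in $CB_Q$ and equals $1$ on $Q$. The function $\psi_Q$ is supported in $Q$, and $\abs{\psi_Q}\geq1$ at two points at mutual distance $\gtrsim\ell(Q)$. Let
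\begin{equation*}
 K_0(x,y):=\sum_{k\in N\Z}\sum_{Q\in\DD_k}\frac{\phi_Q(x)\psi_Q(y)}{\mu(Q)}.
\end{equation*}
Summing geometric series gives \eqref{it:CZ}, and the Cotlar--Stein lemma gives boundedness. If $x\in Q\in\DD_k$ with $k\in N\Z$, then one of the two points, say $y$, has $\rho(x,y)\approx\ell(Q)$. Generation $k$ contributes to $K_0(x,y)$ a term of modulus at least $\mu(Q)^{-1}$. For large $N$, the finer generations contribute nothing, and the coarser ones contribute $O(\delta^{N\eps}\mu(Q)^{-1})$. This gives \eqref{it:nd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The positive statements follow from Propositions \ref{prop:upper} and \ref{prop:square}, together with \eqref{eq:lower}, \eqref{eq:Besov}, Proposition \ref{prop:OscW} and Theorem \ref{thm:spaces}\eqref{it:PI}.

In the counterexamples, $b$ will be Lipschitz with bounded support, so it belongs to $\dot M^{1,d}$ and to $\dot B^p$ for $p>d$. We may ignore \eqref{it:nd}. Indeed, $T_0$ and $T_0+cT$ are both non-degenerate for small $c>0$, and if $T$ is a counterexample, then so is one of these two.

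\emph{Building blocks.} For $\xi>0$, fix a maximal $2\xi$-separated set. For its points $z$, let $\phi_z:=(1-\rho(\cdot,z)/\xi)_+$. These functions are disjointly supported, and $\Norm{\phi_z}2^2\approx\xi^d$. Let $B,B'$ be balls of radius $r\geq8\xi$, whose centres are at a distance between $4r$ and $Cr$. Choose $n\approx(r/\xi)^d$ functions $\phi_{z_k}$ supported in $B$, and equally many $\phi_{z_l'}$ supported in $B'$. Let $U$ have the kernel
\begin{equation*}
 r^{-d}\sum_{k,l=1}^ne^{2\pi ikl/n}\phi_{z_k}(x)\phi_{z_l'}(y).
\end{equation*}
The matrix is $\sqrt n$ times a unitary one. So $U$ has exactly $n$ non-zero singular values, all comparable to $(\xi/r)^{d/2}$. Its kernel is supported where $\rho(x,y)\approx r$ and satisfies \eqref{it:CZ} with the modulus $\min\{1,tr/\xi\}$. By our assumptions on $\omega$,
\begin{equation}\label{eq:conc}
 \omega(u)\min\{1,t/u\}\leq\omega(t).
\end{equation}

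\emph{Part} (1). Suppose that $I_\omega(p,p)=\infty$. Let $\alpha:=d(\frac1p-\frac12)\in(0,1)$. For a small $\tau>0$, put $a_j:=\omega(\tau^j)\tau^{-j\alpha}$, $j\geq1$, so that $\sum a_j^p=\infty$. Replacing $\omega(t)$ by $\min\{\omega(t),t^\alpha\}$, we may assume that $a_j\leq1$. Fix $0<\beta<\min\{\alpha,1-\alpha\}$, and let
\begin{equation*}
 S:=\{j:\ a_i\leq\tau^{-\beta\abs{i-j}}a_j\text{ for all }i\}.
\end{equation*}
For each $i$, any $j$ that maximises $a_j\tau^{\beta\abs{i-j}}$ belongs to $S$ and satisfies $a_i\leq\tau^{\beta\abs{i-j}}a_j$. Hence $\sum_{j\in S}a_j^p=\infty$. Along $S$, the numbers $\omega(\tau^j)$ decrease geometrically, and the numbers $\omega(\tau^j)\tau^{-j}$ increase geometrically. With \eqref{eq:conc}, this gives
\begin{equation*}
 \sum_{j\in S}\omega(\tau^j)\min\{1,t\tau^{-j}\}\lesssim\omega(t).
\end{equation*}

Fix $B,B'$ of radius $1$, and let $U_j$ be the block with $\xi=\tau^j$, of rank $n_j\approx\tau^{-jd}$. Then $T:=\sum_{j\in S}\omega(\tau^j)U_j$ is bounded and satisfies \eqref{it:CZ}. If $b=1$ on $B$ and $b=0$ on $B'$, then $[b,T]=T$.

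Let $j\in S$. For small $\tau$, the terms of index below $j$ have total rank at most $n_j/4$. Those of index above $j$ have total norm less than half of the least non-zero singular value of $\omega(\tau^j)U_j$. So the singular values of $T$ with index in $(n_j/4,n_j/2]$ are $\gtrsim\omega(\tau^j)\tau^{jd/2}$. Therefore $\Norm T{S^p}^p\gtrsim\sum_{j\in S}a_j^p=\infty$.

\emph{Part} (2). After a bi-Lipschitz change of metric, $X$ is geodesic \cite[Section 8.3]{HKST}. Let $b:=(3-\rho(\cdot,x_0))_+$. The bounded operators with \eqref{it:CZ} form a Banach space, normed by the operator norm plus the best constants in \eqref{it:CZ}. Suppose that $T\mapsto[b,T]$ maps this space into $S^{d,\infty}$. By the closed graph theorem, the map is bounded. We deduce \eqref{eq:sqDini}.

Fix $\xi=2^{-J}$. For $3\leq j\leq J-10$, let $r:=2^j\xi$. Choose about $r^{-d}$ points $x_i$ that are $20r$-separated and satisfy $1\leq\rho(x_i,x_0)\leq2$. Let $x_i'$ be the point at distance $4r$ from $x_i$ on a geodesic towards $x_0$. Then $\abs{b(x)-b(y)}\approx r$ on $B(x_i,r)\times B(x_i',r)$. Let $T_j$ be $\omega(2^{-j})$ times the sum of the blocks over these pairs of balls. The sum is direct, so
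\begin{equation*}
 \Norm{T_j}{}\lesssim\omega(2^{-j})2^{-jd/2},\qquad\Norm{[b,T_j]}{}\lesssim r\Norm{T_j}{},\qquad\Norm{[b,T_j]}{S^2}^2\approx r^{2-d}\omega(2^{-j})^2.
\end{equation*}
From $\Norm A{S^2}^2\leq\Norm A{}\Norm A{S^1}$ we get $\Norm{[b,T_j]}{S^1}\gtrsim\xi^{1-d}\omega(2^{-j})2^{j(1-d/2)}$.

For every choice of signs, $T:=\sum_j\pm T_j$ has norm $O(1)$ in our Banach space. This follows from \eqref{eq:conc}, since only boundedly many terms matter at each distance $\rho(x,y)$. All $T_j$ are built from the same $O(\xi^{-d})$ functions $\phi_z$, so $[b,T]$ has rank $O(\xi^{-d})$. As $d>1$, it follows that $\Norm{[b,T]}{S^1}\lesssim\xi^{1-d}\Norm{[b,T]}{S^{d,\infty}}\lesssim\xi^{1-d}$. The space $S^1$ has cotype $2$ \cite{TJ}, so averaging over the signs gives
\begin{equation*}
 \sum_{j=3}^{J-10}\omega(2^{-j})^22^{j(2-d)}\lesssim\xi^{2d-2}\sum_j\Norm{[b,T_j]}{S^1}^2\lesssim\xi^{2d-2}\,\E\Norm{[b,T]}{S^1}^2\lesssim1.
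\end{equation*}
Letting $J\to\infty$ proves \eqref{eq:sqDini}.
\end{proof}

\part{The function space at the critical index}\label{part:fn}

\section{The weak-type oscillation space}

Assumption \eqref{it:ann} implies the following statement for all $0\leq r<R$:
\begin{equation}\label{eq:ann}
 \begin{gathered}\text{any two points of $B(z,R)\setminus B(z,r)$ lie in}\\ \text{a connected subset of $B(z,LR)\setminus B(z,r/L)$.}\end{gathered}
\end{equation}
Indeed, by connectedness we can insert intermediate points whose successive distances from $z$ have ratios below $2$. If one of the given points is $z$, use a sequence converging to $z$ and add its limit.

Call $P,P'\in\DD_k$ \emph{neighbours} if the open balls $B(z_P,C_0\delta^k)$ and $B(z_{P'},C_0\delta^k)$ meet. Then $P'\subseteq B_P$. Any two cubes that meet a connected set $\gamma$ are linked by a chain of distinct neighbours that meet $\gamma$. For such cubes $P,P'$,
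\begin{equation}\label{eq:chain}
 \abs{\ave b_P-\ave b_{P'}}\lesssim\sum_{S\in\DD_k,\ S\cap\gamma\neq\varnothing}m_b(B_S).
\end{equation}

Let $N_b(\kappa)$ be the number of cubes $Q$ with $m_b(B_Q)>\kappa$. Let $N_b^\lambda(\kappa)$ be the largest number of such cubes for which the balls $\lambda B_Q$ are pairwise disjoint.

\begin{lemma}\label{lem:pack}
Assume \eqref{it:ann}, and let $\lambda\geq1$. For every $A>1$, there are $\theta>0$ and $C_A<\infty$ such that, for all $b\in L^1_{\loc}(\mu)$ and $\kappa>0$,
\begin{equation*}
 N_b(\kappa)\leq C_AN_b^\lambda(\theta\kappa)+C_*N_b(A\kappa).
\end{equation*}
The constant $C_*$ does not depend on $A$.
\end{lemma}

\begin{proof}
We will choose a large integer $j$ depending on $A$, and then a small $\theta$. Call a cube $P$ \emph{active} if $m_b(B_P)>\theta\kappa$. For $Q\in\DD_k$, let $R$ be the radius of $B_Q$, put $r:=\delta^jR$, and define
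\begin{equation*}
 \mathscr P(Q):=\{P\in\DD_{k+j}:\rho(z_P,z_Q)<10L^2R\}.
\end{equation*}
Let $D:=2\lambda+1$. We say that $Q$ \emph{branches} if $\mathscr P(Q)$ contains two active cubes whose centres are at least $Dr$ apart. We fix two such cubes and call them the \emph{witnesses} of $Q$.

\emph{Step 1: if $Q$ does not branch and $m_b(B_P)\leq A\kappa$ for all $P\in\mathscr P(Q)$, then $m_b(B_Q)\leq\kappa$.}

If some active $P\in\DD_{k+j}$ has $\rho(z_P,z_Q)<3LR$, let $z:=z_P$. Otherwise let $z:=z_Q$. Put $r':=L(D+1)r$, and take $j$ so large that $2r'\leq R$. By \eqref{eq:ann}, any two points of $2B_Q\setminus B(z,r')$ lie in a connected set $\gamma$ that avoids $B(z,(D+1)r)$. In the first case $\gamma\subseteq B(z,5L^2R)$, and in the second case $\gamma\subseteq B(z_Q,2LR)$. In both cases, every cube of $\DD_{k+j}$ that meets $\gamma$ belongs to $\mathscr P(Q)$ and is inactive. (In the first case, this is because $Q$ does not branch.)

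Fix $y\in2B_Q\setminus B(z,r')$. If $B(z,r')$ meets $B_Q$, choose it with $\rho(y,z)=r'$. Let $c$ be the average of $b$ over the cube of $\DD_{k+j}$ that contains $y$. If $P\in\DD_{k+j}$ meets $B_Q\setminus B(z,r')$, then \eqref{eq:chain} gives
\begin{equation*}
 \fint_P\abs{b-c}\ud\mu\lesssim\#\mathscr P(Q)\,\theta\kappa\lesssim\delta^{-j\Delta}\theta\kappa.
\end{equation*}
If $P$ meets $B_Q\cap B(z,r')$, then \eqref{eq:ann} with inner radius $0$ joins it to $y$ inside $B(z,2Lr')$. This ball meets $O(1)$ cubes of $\DD_{k+j}$, all in $\mathscr P(Q)$. Hence $\fint_P\abs{b-c}\ud\mu\lesssim A\kappa$. The cubes of this second kind have total measure $O(\delta^{j\eps}\mu(B_Q))$. Altogether,
\begin{equation*}
 m_b(B_Q)\leq C\big(\delta^{-j\Delta}\theta+A\delta^{j\eps}\big)\kappa,
\end{equation*}
with $C$ independent of $A,j,\theta$. We choose $j$ and then $\theta$ so that the right side is at most $\kappa$.

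A given $P$ belongs to $\mathscr P(Q)$ for at most $C_*$ cubes $Q$, where $C_*$ is independent of $j$. So $N_b(\kappa)$ is at most $C_*N_b(A\kappa)$ plus the number of branching cubes.

\emph{Step 2: there are at most $C_AN_b^\lambda(\theta\kappa)$ branching cubes.}

Write $r_P$ for the radius of $B_P$. Call $P$ and $P'$ \emph{compatible} if
\begin{equation*}
 \rho(z_P,z_{P'})\geq\lambda(r_P+r_{P'})+\min\{r_P,r_{P'}\}.
\end{equation*}
Then $\lambda B_P$ and $\lambda B_{P'}$ are disjoint. Fix $J$ with $\delta^{-J}\geq2(\lambda+1)+20L^2\delta^{-j}$. Split the branching cubes into $C_A$ classes, such that in each class the generations are congruent modulo $J$, and the centres of cubes of equal generation are at least $(20L^2+D)R$ apart. Within a class, all witnesses of a given generation are then mutually compatible.

Go through finitely many cubes of one class in order of decreasing side, maintaining a family $\mathscr F$ of mutually compatible active cubes, initially empty. At the cube $Q$, add its two witnesses to $\mathscr F$, and delete the members that are incompatible with either of them. At most one member is deleted. Indeed, two deleted members $S,S'$ would have $r_S,r_{S'}\geq\delta^{-J}r$, and
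\begin{align*}
 \rho(z_S,z_{S'})&<\lambda(r_S+r_{S'})+2(\lambda+1)r+20L^2R\\
 &\leq\lambda(r_S+r_{S'})+\min\{r_S,r_{S'}\},
\end{align*}
contrary to their compatibility. So $\#\mathscr F$ increases at every step, while $\#\mathscr F\leq N_b^\lambda(\theta\kappa)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:OscW}]
Let $\mathcal E(b):=\sup_B\liminf_{r\to0}E_r(b;B)$, with the supremum over all balls. Clearly $\mathcal E(b)\leq\liminf_{r\to0}E_r(b;X)\leq\Norm b{\dot W^d(\mu)}^d$.

Suppose that $b\in\Osc^{d,\infty}$, and let $(o_i^*)_{i\geq1}$ be the decreasing rearrangement of $\{m_{b,d}(B_Q)\}_{Q\in\DD}$. A ball $B$ meets at most $C_B\delta^{-n\Delta}$ cubes of generations $1,\dots,n$. By \eqref{eq:EQ},
\begin{equation*}
 \frac1n\sum_{k=1}^nE_{\delta^k}(b;B)\lesssim\frac1n\sum_{i\leq C_B\delta^{-n\Delta}}(o_i^*)^d.
\end{equation*}
Letting $n\to\infty$ and using \eqref{eq:JN}, we get
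\begin{equation}\label{eq:E<Osc}
 \mathcal E(b)\lesssim\limsup_{i\to\infty}i\,(o_i^*)^d\lesssim\Norm b{\Osc^{d,\infty}}^d.
\end{equation}
If $b\in\Osc^{d,q}$ with $q<\infty$, the upper limit is zero, and $b$ is constant by \eqref{it:KS}.

Now suppose that $\mathcal E(b)<\infty$. If finitely many balls $\lambda B_i$ are disjoint, then \eqref{it:KS} and the superadditivity of the lower limit give
\begin{equation}\label{eq:var}
 \sum_im_b(B_i)^d\lesssim\liminf_{r\to0}E_r\Big(b;\bigcup_i\lambda B_i\Big)\leq\mathcal E(b).
\end{equation}
Each $\DD_k$ splits into boundedly many families with disjoint balls $\lambda B_Q$. So Lemma \ref{lem:level} gives $\Norm b{\dot W^d(\mu)}^d\lesssim\mathcal E(b)$.

By \eqref{eq:var}, we also have $\kappa^dN_b^\lambda(\kappa)\lesssim\mathcal E(b)$, and $N_b(\kappa)=0$ for large $\kappa$. Apply Lemma \ref{lem:pack} with $A$ so large that $C_*A^{-d}\leq\frac12$. Then
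\begin{equation*}
 \kappa^dN_b(\kappa)\leq C\mathcal E(b)+\tfrac12(A\kappa)^dN_b(A\kappa).
\end{equation*}
After finitely many iterations the last term vanishes. Thus $\Norm b{\Osc^{d,\infty}}^d\lesssim\mathcal E(b)$, which together with \eqref{eq:E<Osc} completes the proof.
\end{proof}

This also completes the proof of Theorem \ref{thm:main}.

\section{Spaces with a Poincar\'e inequality}\label{sec:PI}

We use two known facts about a complete doubling space with the $(1,d)$-Poincar\'e inequality, $d>1$. First, it supports the $(1,a)$-Poincar\'e inequality for some $a\in[1,d)$ \cite{KZ}. Second, if it has lower dimension $d$, then it is annularly quasiconvex, and in particular satisfies \eqref{it:ann} \cite[Theorem 3.3]{Korte}.

\begin{proof}[Proof of Theorem \ref{thm:spaces}\eqref{it:PI}]
\emph{Verification of \eqref{it:KS}.} Let $b\in L^1_{\loc}(\mu)$, and write $\Gamma_r$ for the measure $E_r(b;\cdot)$. Take a maximal $r/10$-separated set $\{x_i\}$, and a $C/r$-Lipschitz partition of unity $\{\varphi_i\}$ subordinate to the balls $B_i:=B(x_i,r/5)$. Put
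\begin{equation*}
 u_r:=\sum_i\ave b^\mu_{B_i}\varphi_i,\qquad G_r(x)^d:=\frac{\Gamma_r(B(x,r))}{\nu(B(x,r))}.
\end{equation*}
Then $u_r$ is Lipschitz on bounded sets, and $u_r\to b$ in $L^1_{\loc}(\mu)$. If $B_i$ and $B_j$ meet, then $\abs{\ave b^\mu_{B_i}-\ave b^\mu_{B_j}}^d\lesssim\Gamma_r(B_i)$. Hence
\begin{equation}\label{eq:Lipu}
 \Lip u_r(x)\lesssim r^{-1}\Gamma_r(B(x,r))^{\frac1d}.
\end{equation}
If $B$ has radius $t\geq r$, then $(t/r)^d\nu(B(x,r))\lesssim\nu(B)$ for $x\in\lambda B$, by the lower dimension of $\nu$. The $(1,a)$-Poincar\'e inequality therefore gives
\begin{equation}\label{eq:mu}
 m^\nu_{u_r}(B)\lesssim\nu(B)^{\frac1d}\Big(\fint_{\lambda B}G_r^a\ud\nu\Big)^{\frac1a}.
\end{equation}
For $t\geq r$, apply H\"older's inequality and Fubini's theorem to \eqref{eq:mu}. For $t<r$, insert \eqref{eq:Lipu} directly into the Poincar\'e inequality. In both cases,
\begin{equation*}
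 m^\nu_{u_r}(B(x,t))\lesssim\min\{1,t/r\}\,\Gamma_r(B(x,\lambda t+r))^{\frac1d}.
\end{equation*}
Let $B$ have radius $R\geq r$. Since $u_r$ is continuous, telescoping gives
\begin{equation*}
 \abs{u_r(x)-\ave{u_r}_B^\nu}\lesssim\sum_{j\geq0}\Gamma_r(B(x,2^{-j}CR))^{\frac1d}\qquad\text{for every }x\in B.
\end{equation*}
By \eqref{eq:aver}, $m^\mu_{u_r}(B)^d\lesssim E_r(b;2CB)$. Letting $r\to0$ proves \eqref{it:KS}.

\emph{From $\dot M^d(\nu)$ to $\dot W^d(\mu)$.} If $f$ and $h$ satisfy \eqref{eq:Haj}, then $m_f^\nu(B)^d\lesssim\int_Bh^d\ud\nu$. By Lemma \ref{lem:transfer}, $f^*$ exists $\mu$-a.e., determines $f$, and satisfies $m^\mu_{f^*}(B)^d\lesssim\int_{4B}h^d\ud\nu$. Lemma \ref{lem:level} gives $\Norm{f^*}{\dot W^d(\mu)}\lesssim\Norm h{L^d(\nu)}$.

\emph{From $\dot W^d(\mu)$ to $\dot M^d(\nu)$.} Let $\Norm b{\dot W^d(\mu)}=1$. Then $\Gamma_r(X)\leq1$, and the functions $H_r:=(M_\nu G_r^a)^{1/a}$ are bounded in $L^d(\nu)$. Since $X$ is proper, there is a sequence $r\to0$ along which $\Gamma_r$ converges vaguely to a finite measure $\Gamma$, and $H_r$ converges weakly to some $H\in L^d(\nu)$.

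By \eqref{it:KS}, $m_b^\mu(B)^d\lesssim\Gamma(CB)$ for all balls. Apply Lemma \ref{lem:transfer} with the two measures interchanged. This produces $f\in L^1_{\loc}(\nu)$ with $f^*=b$ $\mu$-a.e.\ and $\fint_B\abs{f-\ave b_B^\mu}\ud\nu\lesssim\Gamma(4CB)^{1/d}$. Using this bound on the balls $B_i$, we get, for small $r$,
\begin{equation*}
 \int_B\abs{f-u_r}\ud\nu\lesssim\int_{2B}\Gamma(B(x,C'r))^{\frac1d}\ud\nu(x)\longrightarrow0\qquad(r\to0).
\end{equation*}
The right side of \eqref{eq:mu} is at most $\nu(B)^{1/d}\fint_BH_r\ud\nu$. In the limit, $m_f^\nu(B)\lesssim\nu(B)^{1/d}\fint_BH\ud\nu$ for all balls. Telescoping at Lebesgue points now gives \eqref{eq:Haj} with $h=CM_\nu H$, and $\Norm h{L^d(\nu)}\lesssim1$.
\end{proof}

\section{The Sierpi\'nski carpet and the Menger sponge}\label{sec:carpet}

Let $\mathscr C_k$ be the family of cells of $X$ of side $3^{-k}$, that is, the standard copies of $3^{-k}Z$. For $\varrho:\mathscr C_k\to[0,\infty)$, the \emph{$\varrho$-length} of a set is the sum of $\varrho(P)$ over the cells that meet it. The \emph{modulus} of a family of curves is the infimum of $\sum_P\varrho(P)^d$ over all $\varrho$ that give each curve length at least $1$. It is subadditive.

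Bourdon and Kleiner \cite[Section 2.2 and Theorem 4.1]{BK} proved that $Z$ has the combinatorial Loewner property. This means that there are $d>1$ and positive increasing functions $\phi,\psi$, with $\psi(0+)=0$, such that the following holds for all $k$. If $E,F$ are disjoint continua of diameter at least $3^{-k}$, then the curves joining them have modulus between $\phi(s)$ and $\psi(s)$, where
\begin{equation*}
 s=\min\{\operatorname{diam}E,\operatorname{diam}F\}/\operatorname{dist}(E,F).
\end{equation*}
The exponent $d$ is the Ahlfors regular conformal dimension \cite{BK,CP}. By scaling, the same bounds hold in each $3^nZ$, and we take $n$ so large that $3^nZ$ contains all the sets under consideration.

\begin{proof}[Proof of Theorem \ref{thm:spaces}\eqref{it:carpet}]
Consider two concentric spheres of radii $R\geq3^{-k}$ and $\Lambda R$, with $\Lambda$ large. Cover them by $O(1)$ cells of diameters about $R$ and $\Lambda R/10$, respectively. By subadditivity, the curves that meet both spheres have modulus $O(\psi(C/\Lambda))$. This has two consequences when $\Lambda$ is large.

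First, enclose two points of $B(z,2r)\setminus B(z,r)$ in cells of diameter about $r/10$. If the cells are disjoint, the curves joining them have modulus $\gtrsim1$. For large $k$, those that meet $B(z,r/\Lambda)$ or leave $B(z,\Lambda r)$ have small modulus, so some curve does neither. This proves \eqref{it:ann}.

Second, discarding only the curves that leave a large ball, we obtain for every $\varrho$:
\begin{itemize}
\item[($*$)] Any two continua in $B(z,R)$ of diameter at least $R/100\geq3^{-k}$ are joined by a curve of $\varrho$-length $\lesssim\big(\sum_{P\cap B(z,\Lambda R)\neq\varnothing}\varrho(P)^d\big)^{1/d}$.
\end{itemize}

To prove \eqref{it:KS}, let $B$ have radius $R\geq100r$. Choose $k$ with $r/30<3^{-k}\leq r/10$. Let $u_r(x)$ be the average of $b$ over a cell of $\mathscr C_k$ that contains $x$, and let
\begin{equation*}
 \varrho(P):=\max_{P'\in\mathscr C_k,\ P'\cap P\neq\varnothing}\abs{\ave b_P-\ave b_{P'}}\lesssim E_r(b;P)^{\frac1d}.
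\end{equation*}
Then $\abs{u_r(x)-u_r(y)}$ is at most the $\varrho$-length of any continuum containing $x$ and $y$.

Let $x\in B$ and $R_j:=2^{-j}R\geq100r$. Apply ($*$) to two cells of diameter in $(R_j/30,R_j/10]$, one containing $x$ and the other containing a point at distance $R_j/2$ from $x$. An initial arc $\gamma_j(x)\subseteq B(x,R_j)$ of the resulting curve has diameter at least $R_j/5$ and $\varrho$-length $\lesssim E_r(b;B(x,CR_j))^{1/d}$.

By ($*$) again, curves with the same type of bound join $\gamma_j(x)$ to $\gamma_{j+1}(x)$, and $\gamma_0(x)$ to $\gamma_0(y)$ for $y\in B$. The last $\gamma_j(x)$ is joined to $x$ by the cell in which it starts, and this cell meets $O(1)$ members of $\mathscr C_k$. Therefore
\begin{equation*}
 \abs{u_r(x)-u_r(y)}\lesssim\sum_{j\geq0}\Big(E_r(b;B(x,CR_j))^{\frac1d}+E_r(b;B(y,CR_j))^{\frac1d}\Big),\qquad x,y\in B.
\end{equation*}
By \eqref{eq:aver}, $m_{u_r}(B)^d\lesssim E_r(b;2CB)$. Since $u_r\to b$ in $L^1_{\loc}(\mu)$, this proves \eqref{it:KS}.
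\end{proof}

\section{The necessity of the Poincar\'e inequality}\label{sec:nec}

Let $X$ be as in Theorem \ref{thm:nec}. Let $\mathcal L$ be the space of real Lipschitz functions that are constant outside a bounded set. Define
\begin{equation*}
 f^\#(x):=\sup_{Q\ni x}\frac{m_f(B_Q)}{\ell(Q)},\qquad\Norm f\#:=\Norm{f^\#}d.
\end{equation*}
By \eqref{eq:count} and the maximal theorem,
\begin{equation}\label{eq:sharpfn}
 \Norm f{\Osc^{d,\infty}}\lesssim\Norm f\#\lesssim\Norm f{\dot M^{1,d}(\mu)},
\end{equation}
and these quantities are finite on $\mathcal L$.

\begin{lemma}\label{lem:flat}
If $\Norm f\#\lesssim\Norm f{\Osc^{d,\infty}}$ on $\mathcal L$, then $\Norm f\#\lesssim\Norm{\Lip f}d$ on $\mathcal L$.
\end{lemma}

\begin{proof}
Call a sequence $(f_n)$ in $\mathcal L$ \emph{flat} if $\sup_n\Norm{f_n}\#<\infty$ and $\Norm{\Lip f_n}d\to0$. Call it \emph{vanishing} if $m_{f_n}(B)\to0$ for each ball $B$. We must show that $\Norm{f_n}\#\to0$ for every flat sequence.

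We first observe that, for $f\in\mathcal L$ and $\eta>0$, there is a finite $\mathscr F\subset\DD$ with
\begin{equation}\label{eq:tail}
 \Norm{\{m_f(B_Q)\}_{Q\notin\mathscr F}}{\ell^{d,\infty}}\leq C\Norm{\Lip f}d+\eta.
\end{equation}
Indeed, let $f_k^\#$ be the supremum defining $f^\#$, restricted to $\ell(Q)\leq\delta^k$. Then $\lim_kf_k^\#\lesssim\Lip f$ pointwise. So \eqref{eq:count} and dominated convergence handle the cubes with $\ell(Q)\leq\delta^k$, for large $k$. The oscillations on the other cubes are summable. This is because $\sum_{Q\in\DD_i}m_f(B_Q)\lesssim\delta^{-id}\Norm{f-c}1$, where $c$ is the value of $f$ at infinity.

\emph{Step 1: if $(f_n)$ is flat and vanishing, and the sets $A_n$ are disjoint, then $\Norm{f_n^\#}{L^d(A_n)}\to0$.}

Otherwise, we pass to a subsequence on which these norms are at least $c>0$. By \eqref{eq:tail} and the vanishing, we may also arrange that there are disjoint finite families $\mathscr F_n$ with $\Norm{\{m_{f_n}(B_Q)\}_{Q\notin\mathscr F_n}}{\ell^{d,\infty}}\leq2^{-n}$. Split the indices into consecutive non-empty blocks $I_1,I_2,\dots$, such that $\#I_j$ is at least the sum of $\#\mathscr F_n$ over all $n$ in the earlier blocks. For $n\in I_j$, put $c_n:=(\#I_j)^{-1/d}$. Consider
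\begin{equation*}
 g:=\sum_{j=1}^J\sum_{n\in I_j}\pm c_nf_n.
\end{equation*}

We claim that $\Norm g{\Osc^{d,\infty}}\lesssim1$, uniformly in $J$ and the signs. Since $\ell^{d,\infty}$ is normable, it suffices to count the pairs $(n,Q)$ with $Q\in\mathscr F_n$ and $c_nm_{f_n}(B_Q)>\kappa$. Let $I_j$ be the last block that contributes such a pair. Then $\#I_j\lesssim\kappa^{-d}$, so the earlier blocks contribute $O(\kappa^{-d})$ pairs. The block $I_j$ contributes at most $C\sum_{n\in I_j}(c_n/\kappa)^d=C\kappa^{-d}$ pairs. This proves the claim.

On the other hand, averaging over the signs gives $\E(g^\#)^d\geq(c_nf_n^\#)^d$ pointwise for each $n$, by convexity. Integrating over the sets $A_n$, we get $\E\Norm g\#^d\geq c^dJ$. For large $J$, this contradicts the hypothesis.

\emph{Step 2: if $(f_n)$ is flat and vanishing, then $\Norm{f_n}\#\to0$.}

Step 1 applies to all subsequences. So the functions $(f_n^\#)^d$ form a relatively weakly compact subset of $L^1(\mu)$, by the Dunford--Pettis theorem. If the claim fails, a subsequence converges weakly to some $G\neq0$. As $\mu$ has no atoms, there are infinitely many balls $B_i$ with $\int_{B_i}G\ud\mu>0$ and with the balls $4B_i$ disjoint. Let $\varphi_i$ be Lipschitz, equal to $1$ on $2B_i$, and supported in $3B_i$. Put
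\begin{equation*}
 g_{i,n}:=\varphi_i\,(f_n-\ave{f_n}_{3B_i}).
\end{equation*}

Fix $i$ and let $n\to\infty$. On $3B_i$, the function $f_n-\ave{f_n}_{3B_i}$ tends to zero in $L^1$ and is bounded in $L^{2d}$ by \eqref{eq:JN}. So it tends to zero in $L^d$. Thus $\Norm{g_{i,n}}1\to0$ and $\Norm{\Lip g_{i,n}}d\to0$. Outside $4B_i$ we have $g_{i,n}^\#(x)\lesssim\Norm{g_{i,n}}1\operatorname{dist}(x,B_i)^{-d-1}$, and so $\Norm{g_{i,n}^\#}{L^d(X\setminus4B_i)}\to0$.

On $B_i$, the cubes with $B_Q\subseteq2B_i$ contribute equally to $f_n^\#$ and $g_{i,n}^\#$. The other cubes that meet $B_i$ have sides bounded from below, and there are finitely many in each generation. Their contribution to $f_n^\#$ tends to zero uniformly, since the oscillations of $f_n$ are bounded and vanish in the limit. Hence $\liminf_n\Norm{g_{i,n}}\#^d\geq\int_{B_i}G\ud\mu>0$.

For sufficiently large $n_i$, the sequence $g_i:=g_{i,n_i}/\Norm{g_{i,n_i}}\#$ is therefore flat and vanishing, and $\Norm{g_i^\#}{L^d(4B_i)}\geq\frac12$. This contradicts Step 1.

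\emph{Step 3: general flat sequences.}

By telescoping, $\abs{f-\ave f_Q}\lesssim\ell(Q)f^\#$ on $Q$. So every flat sequence has a subsequence that converges in $L^1_{\loc}$ after subtracting constants. Applying Step 2 to differences of its terms shows that this subsequence is Cauchy for $\Norm\cdot\#$. By Fatou's lemma, it converges in this seminorm to its $L^1_{\loc}$ limit.

Let $Y$ be the linear space of all such limits, modulo constants. Given a bounded sequence $(y_n)$ in $Y$, choose $f_n\in\mathcal L$ with $\Norm{f_n-y_n}\#+\Norm{\Lip f_n}d<1/n$. This sequence is flat, so $(y_n)$ has a subsequence that converges in $Y$. By Riesz's theorem, $Y$ is finite-dimensional.

Composition with a Lipschitz function $\varphi:\R\to\R$ preserves flatness. So $\varphi\circ f\in Y$ whenever $f\in Y$, and hence $f$ takes only finitely many values outside a null set. If $Y\neq\{0\}$, it follows that $1_A\in Y$ for a set $A$ such that $A$ and $X\setminus A$ have positive measure.

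For every large $k$, there are then $P,P'\in\DD_k$ with $\ave{1_A}_P>\frac12\geq\ave{1_A}_{P'}$. Since $X$ is connected, they can be chosen to be neighbours, and so $m_{1_A}(B_P)\gtrsim1$. Thus $1_A\notin\Osc^{d,\infty}$, contradicting \eqref{eq:sharpfn}. Hence $Y=\{0\}$, and every flat sequence tends to zero.
\end{proof}

\begin{lemma}\label{lem:local}
Suppose that $m_g(B)\lesssim\Norm{\Lip g}{L^d(X)}$ for all $g\in\mathcal L$ and all balls $B$. Then $X$ supports the $(1,d)$-Poincar\'e inequality.
\end{lemma}

\begin{proof}
Let $f$ be real and Lipschitz, and put $\ud\Gamma:=(\Lip f)^d\ud\mu$. Let $B'\subseteq B$ be balls whose radii have ratio $\frac12$, and let $a',a$ be medians of $f$ on them. Replacing $f$ by $-f$ if necessary, assume that $a\leq a'$.

A logarithmic cut-off $\varphi$, equal to $1$ on $B$ and supported in $\Lambda B$, has $\Norm{\Lip\varphi}d^d\lesssim(\log\Lambda)^{1-d}$. The function $g:=\varphi\min\{(f-a)_+,a'-a\}$ equals $0$ on half of $B$ and $a'-a$ on half of $B'$. Hence
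\begin{equation*}
 a'-a\lesssim m_g(B)\lesssim\Gamma(\Lambda B)^{\frac1d}+(a'-a)(\log\Lambda)^{\frac1d-1}.
\end{equation*}
Since $d>1$, the last term is absorbed for a fixed large $\Lambda$. We telescope the medians at each point of $B$ and use \eqref{eq:aver}, obtaining $m_f(B)\lesssim\Gamma(4\Lambda B)^{1/d}$.

By Ahlfors regularity, this is the $(1,d)$-Poincar\'e inequality with $\Lip f$. On a complete doubling space, it implies the inequality for all upper gradients \cite[Theorem 2]{Keith}, and in particular for $\operatorname{lip}f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Theorems \ref{thm:main} and \ref{thm:spaces} show that (a) implies (b) and (c). If (b) holds, then \eqref{eq:sharpfn} and Proposition \ref{prop:upper} give
\begin{equation*}
 \Norm f\#\lesssim\Norm f{\dot M^{1,d}(\mu)}\lesssim\Norm{[f,T]}{S^{d,\infty}}\lesssim\Norm f{\Osc^{d,\infty}}.
\end{equation*}
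By Lemma \ref{lem:flat}, $\Norm g{\Osc^{d,\infty}}\lesssim\Norm{\Lip g}d$ on $\mathcal L$. If (c) holds, the same bound follows from \eqref{eq:lower}, since $\limsup_{r\to0}E_r(g;X)\lesssim\Norm{\Lip g}d^d$ on $\mathcal L$ by the reverse Fatou lemma. In both cases Lemma \ref{lem:local} gives (a), because $m_g(B)\lesssim\Norm g{\Osc^{d,\infty}}$ for every ball $B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} R.~Anttila and S.~Eriksson-Bique, Cartesian products of Sierpi\'nski carpets do not attain their conformal dimension, arXiv:2604.19600.

\bibitem{BiS} M.~Sh.~Birman and M.~Z.~Solomyak, Estimates of singular numbers of integral operators, \emph{Russian Math. Surveys} 32 (1977).

\bibitem{BS} M.~Bonk and E.~Saksman, Sobolev spaces and hyperbolic fillings, \emph{J. Reine Angew. Math.} 737 (2018).

\bibitem{BK} M.~Bourdon and B.~Kleiner, Combinatorial modulus, the combinatorial Loewner property, and Coxeter groups, \emph{Groups Geom. Dyn.} 7 (2013).

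\bibitem{CP} M.~Carrasco Piaggio, On the conformal gauge of a compact metric space, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 46 (2013).

\bibitem{CDPX} A.~Cohen, R.~DeVore, P.~Petrushev, and H.~Xu, Nonlinear approximation and the space $BV(\R^2)$, \emph{Amer. J. Math.} 121 (1999).

\bibitem{CST} A.~Connes, D.~Sullivan, and N.~Teleman, Quasiconformal mappings, operators on Hilbert space, and local formulae for characteristic classes, \emph{Topology} 33 (1994).

\bibitem{FLSZ} Z.~Fan, J.~Li, F.~Sukochev, and D.~Zanin, Spectral asymptotic formula of Bessel--Riesz commutator, arXiv:2411.14928.

\bibitem{Frank} R.~L.~Frank, A characterization of $\dot W^{1,p}(\R^d)$, \emph{Pure Appl. Funct. Anal.} 9 (2024).

\bibitem{HaK} P.~Haj\l{}asz and P.~Koskela, Sobolev met Poincar\'e, \emph{Mem. Amer. Math. Soc.} 145 (2000).

\bibitem{HeK} J.~Heinonen and P.~Koskela, Quasiconformal maps in metric spaces with controlled geometry, \emph{Acta Math.} 181 (1998).

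\bibitem{HKST} J.~Heinonen, P.~Koskela, N.~Shanmugalingam, and J.~T.~Tyson, \emph{Sobolev spaces on metric measure spaces}, Cambridge Univ. Press, 2015.

\bibitem{Hyt:Sp} T.~Hyt\"onen, Schatten properties of commutators on metric spaces, arXiv:2411.02613.

\bibitem{Hyt:Osc} T.~Hyt\"onen, $A_\infty$-invariance of oscillatory norms, and Schatten characterisations of commutators, arXiv:2604.22474.

\bibitem{Hyt:As} T.~Hyt\"onen, Rough spectral asymptotics for commutators of general singular integrals, arXiv:2609.30961.

\bibitem{HKa} T.~Hyt\"onen and A.~Kairema, Systems of dyadic cubes in a doubling metric space, \emph{Colloq. Math.} 126 (2012).

\bibitem{HK:W1p} T.~Hyt\"onen and R.~Korte, Characterisations of Sobolev spaces and constant functions over metric spaces, arXiv:2508.07801.

\bibitem{HQ} T.~Hyt\"onen and X.~Quan, Schatten--Lorentz properties of commutators with matrix weights, arXiv:2610.16476.

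\bibitem{JW:82} S.~Janson and T.~H.~Wolff, Schatten classes and commutators of singular integral operators, \emph{Ark. Mat.} 20 (1982).

\bibitem{Jerison} D.~Jerison, The Poincar\'e inequality for vector fields satisfying H\"ormander's condition, \emph{Duke Math. J.} 53 (1986).

\bibitem{Keith} S.~Keith, Modulus and the Poincar\'e inequality on metric measure spaces, \emph{Math. Z.} 245 (2003).

\bibitem{KZ} S.~Keith and X.~Zhong, The Poincar\'e inequality is an open ended condition, \emph{Ann. of Math.} 167 (2008).

\bibitem{Korte} R.~Korte, Geometric implications of the Poincar\'e inequality, \emph{Results Math.} 50 (2007).

\bibitem{LMSZ} S.~Lord, E.~McDonald, F.~Sukochev, and D.~Zanin, Quantum differentiability of essentially bounded functions on Euclidean space, \emph{J. Funct. Anal.} 273 (2017).

\bibitem{MaS} R.~A.~Mac\'ias and C.~Segovia, Lipschitz functions on spaces of homogeneous type, \emph{Adv. Math.} 33 (1979).

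\bibitem{MuS} M.~Murugan and R.~Shimizu, First-order Sobolev spaces, self-similar energies and energy measures on the Sierpi\'nski carpet, \emph{Comm. Pure Appl. Math.} 78 (2025).

\bibitem{NSW} A.~Nagel, E.~M.~Stein, and S.~Wainger, Balls and metrics defined by vector fields I: Basic properties, \emph{Acta Math.} 155 (1985).

\bibitem{RS:NWO} R.~Rochberg and S.~Semmes, Nearly weakly orthonormal sequences, singular value estimates, and Calder\'on--Zygmund operators, \emph{J. Funct. Anal.} 86 (1989).

\bibitem{Simon} B.~Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{ST} J.-O.~Str\"omberg and A.~Torchinsky, \emph{Weighted Hardy spaces}, Lecture Notes in Math. 1381, Springer, 1989.

\bibitem{TJ} N.~Tomczak-Jaegermann, The moduli of smoothness and convexity and the Rademacher averages of trace classes $S_p$ $(1\leq p<\infty)$, \emph{Studia Math.} 50 (1974).

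\bibitem{WZ} Z.~Wei and H.~Zhang, Complex median method and Schatten class membership of commutators, arXiv:2411.05810.

\end{thebibliography}

\end{document}
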